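\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\mathbf}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Global existence and blow-up for the Chou--Qu equation of isoperimetric plane curve motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

The Chou--Qu equation is equivalent to the mKdV equation only while the underlying plane curve stays convex. We find the threshold for this to last forever, in terms of two conserved quantities $\mu$ and $\beta$. Every smooth periodic solution with $\beta<2\mu$ is global, and an open dense set of those with $\beta>2\mu$ blows up in finite time. We also show that every solution with large elastic energy blows up, and we bound its lifespan explicitly.

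\section{Introduction:}

The link between soliton equations and moving curves goes back to Hasimoto's treatment of the vortex filament \cite{Hasimoto}. In the plane, Goldstein and Petrich \cite{GP} found that the mKdV hierarchy describes motions of closed curves that preserve length and area. Chou and Qu \cite{CQ} carried this program to other geometries and met along the way the equation
\begin{equation}
h_t=\frac12\Bigl((h_{\theta\theta}+h)^{-2}\Bigr)_\theta\;,\label{cq}
\end{equation}
which we call the CQ equation. Sakovich \cite{Sakovich} transformed it into the mKdV equation, and Ren and Alatancang \cite{RA} obtained its bi-Hamiltonian structure. Brunelli \cite{Brunelli} explained Sakovich's transformations: $h$ is the support function of a convex curve whose curvature $\kappa$, as a function of arc-length, obeys the mKdV equation. He also derived the bi-Hamiltonian structure from a Lagrangian and built the hierarchy of (\ref{cq}).

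This correspondence lasts only as long as the curve is convex. The mKdV equation has no maximum principle, and a zero of the curvature is a singularity of $h$. We know of no earlier result that says for which data the integrable evolution (\ref{cq}) exists for all times.

The closest results concern finite-gap solutions. For the focusing nonlinear Schr\"odinger equation, Bertola and Tovbis \cite{BT} expressed the largest amplitude over all phases, and the smallest one when one band dominates, through the imaginary parts of the branch points. Wright \cite{Wright} obtained the largest amplitude for the mKdV equation. Klein and Kilian \cite{KK} proved that closed finite-gap plane curves are dense when curvatures are compared in $L^2$, a topology that does not see convexity. To decide the fate of (\ref{cq}) one has to treat all smooth data. One also has to show that the time evolution by itself, restricted to closed curves, comes near the least favorable phase.

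In this paper we do both. Let $\beta$ be the sum of the imaginary parts of the periodic and antiperiodic Zakharov--Shabat eigenvalues of a convex curve in the upper half-plane, and let $i\mu$ be the one on the imaginary axis. We prove that
\begin{equation}
2\mu-\beta\le\kappa(s,t)\le\beta\label{main}
\end{equation}
for every smooth strictly convex initial curve, and that for generic curves these bounds are the infimum and the supremum along the solution. Hence $\beta=2\mu$ separates global existence from generic blow-up. In Section 2 we recall the curve motion and prove an explicit blow-up criterion that needs no genericity. Section 3 introduces $\mu$ and $\beta$. Finite-gap curves are studied in Section 4, and in Section 5 they are shown to be dense in $C^\infty$. In Section 6 we remove the resonances, and in Section 7 we obtain the threshold. Section 8 contains the conclusions.

\section{Convex Curve Motion:}

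Let $h$ be smooth and $2\pi$-periodic. Equation (\ref{cq}) requires $\rho=h+h_{\theta\theta}\neq0$, and the symmetry $(h,t)\to(-h,-t)$ lets us take $\rho>0$. Then $h$ is the support function of an \emph{oval}, a smooth simple closed curve ${\ve r}$ with curvature $\kappa=1/\rho>0$. Here $\theta$ is the normal angle and $ds=\rho\,d\theta$. The length $L$ is conserved, and by the scaling $(h,t)\to(ch,c^3t)$ we fix $L=2\pi$. We write $A$ for the area and $\av{\cdot}$ for the average over $s$, so that $\av\kappa=1$. Ovals carry the $C^\infty$ topology, for which $\rho(\theta)$ and $\kappa(s)$ are equivalent descriptions.

With unit tangent ${\ve t}$ and inner normal ${\ve n}$, the motion ${\ve r}_t=-\kappa_s{\ve n}-\frac12\kappa^2{\ve t}$ preserves arc-length and gives
\begin{equation}
\theta_t=-\kappa_{ss}-\frac12\kappa^3\;,\qquad\kappa_t=-\kappa_{sss}-\frac32\kappa^2\kappa_s\;.\label{mkdv}
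\end{equation}
For smooth periodic data the mKdV equation has a unique global smooth solution, which depends continuously on the data \cite{Bourgain}. The motion of the closed curve therefore exists for all times. While $\kappa>0$ the support function obeys (\ref{cq}), and every solution of (\ref{cq}) arises in this way after a reparametrization \cite{Brunelli}. So the lifespan $T$ of $h$ is the first time at which $\kappa$ has a zero. If $T<\infty$, then $h$ stays bounded and $\max h_{\theta\theta}\to\infty$ as $t\to T$. We call this blow-up.

Let us look for a bounded quantity that is forced to grow, as in Glassey's virial argument \cite{Glassey}. Put $v=\theta-s-\av{\theta-s}$. It is periodic, with
\[
v_s=\kappa-1\;,\qquad v_t=-\kappa_{ss}-\frac12\kappa^3+\frac12\av{\kappa^3}\;.
\]
Two integrations by parts give $-\av{\kappa_{ss}\cos v}=\frac12\av{(\kappa-1)^3\cos v}$. Since also $\av{\kappa\cos v}=\av{\cos v}$, we obtain
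\begin{equation}
2\,\frac{d}{dt}\av{\sin v}=\bigl(2+\av{\kappa^3}\bigr)\av{\cos v}-3\av{\kappa^2\cos v}\;.\label{virial}
\end{equation}

Convexity keeps $v$ small. As $dv=d\theta-ds$, any function of $v$ has the same average in $\theta$ as in $s$. Moreover $v_\theta=1-\rho$. If $\rho_n$ are the Fourier coefficients of $\rho$, it follows that
\[
\av{v^2}=\sum_{n\ne0}\frac{|\rho_n|^2}{n^2}=\frac1{4\pi^2}\iint K(\theta-\theta')\rho(\theta)\rho(\theta')\,d\theta\,d\theta'\;,
\]
where $K(x)=\frac12(x-\pi)^2-\frac{\pi^2}6$ on $[0,2\pi]$. Because $\rho_{\pm1}=0$, we may subtract any multiple of $\cos x$ from $K$. With $y=|x-\pi|\le\pi$,
\[
K(x)-\frac{\pi^2}4\cos x=\frac{\pi^2}{12}+\frac12\Bigl(y^2-\pi^2\sin^2\frac y2\Bigr)\le\frac{\pi^2}{12}\;.
\]
Since $\rho>0$ and $\rho_0=1$, every oval has $\av{v^2}\le\pi^2/12$. Hence
\[
|\av{\sin v}|<1\;,\qquad\av{\cos v}\ge c_0=1-\frac{\pi^2}{24}\;.
\]
The energy ${\cal E}=\av{\kappa^2}$ is conserved, and $\av{\kappa^3}\ge{\cal E}^2$ by the Cauchy--Schwarz inequality. So for $t<T$ the right side of (\ref{virial}) is at least $c_0(2+{\cal E}^2)-3{\cal E}$, which is positive for ${\cal E}\ge5$. Finally, Gage's inequality $\oint\kappa^2ds\ge\pi L/A$ for convex curves \cite{Gage} says that ${\cal E}\ge L^2/4\pi A$. Restoring the scale, we have proved

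\begin{theorem}\label{t1}
Every solution of (\ref{cq}) whose initial oval has ${\cal E}=\frac{L}{4\pi^2}\oint\kappa^2ds\ge5$ blows up, and
\[
T\le\frac{4\,(L/2\pi)^3}{(1-\pi^2/24)(2+{\cal E}^2)-3{\cal E}}\;.
\]
In particular this holds whenever $L^2\ge20\pi A$.
\end{theorem}

\section{Spectral Invariants:}

Let $e_j=-i\sigma_j$, so that $e_j^2=-1$ and $e_1e_2=e_3$, and identify a vector $Q$ with $\sum Q_je_j$. The mKdV equation is the compatibility condition of $\Psi_s=\frac12U\Psi$ and $\Psi_t=\frac12V\Psi$, where
\[
U=(\lambda,0,\kappa)\;,\qquad V=\Bigl(\lambda^3-\tfrac12\lambda\kappa^2,\ \lambda\kappa_s,\ \lambda^2\kappa-\kappa_{ss}-\tfrac12\kappa^3\Bigr)\;.
\]
The monodromy $M=\Psi(s+2\pi)\Psi(s)^{-1}=\Delta+Q$, with $\Delta$ scalar, satisfies
\begin{equation}
\Delta^2+Q\cdot Q=1\;,\qquad Q_s=U\times Q\;,\qquad Q_t=V\times Q\;,\label{lax}
\end{equation}
and $\Delta$ does not depend on $s$ or $t$. These functions are entire in $\lambda$ and real for real $\lambda$. The functions $\Delta,Q_3$ are even and $Q_1,Q_2$ are odd. We call the zeros of $1-\Delta^2$ \emph{eigenvalues}. They are symmetric about both axes. At a real eigenvalue $Q=0$ and the multiplicity is even.

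At $\lambda=0$ we have $M=\exp(\frac12e_3\oint\kappa\,ds)$, which is $-1$ when $\oint\kappa\,ds=2\pi$. In that case put $\Psi=e^{\vartheta e_3/2}\Phi$ with $\vartheta=\int_0^s\kappa$. Then $\Phi_s=\frac\lambda2(e_1\cos\vartheta-e_2\sin\vartheta)\Phi$. Iterating twice, we see that the curve is closed if and only if $Q=O(\lambda^2)$, and that then
\begin{equation}
M=-1-\tfrac12A\lambda^2e_3+O(\lambda^3)\;.\label{origin}
\end{equation}
Thus for an oval $\lambda=0$ is an eigenvalue of multiplicity exactly four.

We use two standard facts about large $\lambda$.

(a) Given $\kappa_0\in L^2$ and $\varepsilon>0$, there is an $L^2$ neighborhood of $\kappa_0$ on which $|M-e^{\pi\lambda e_1}|\le\varepsilon e^{\pi|\Im\lambda|}$ for all large $|\lambda|$ \cite{GK}. By Rouch\'e's theorem, near $\kappa_0$ and for all large $N$, there are $4N+2$ eigenvalues in $|\lambda|<N+\frac12$, two in each disc $|\lambda-n|<\frac14$ with $|n|>N$, and no others.

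(b) For smooth $\kappa$, periodic gauge transformations remove the $e_2$ and $e_3$ components of $U$ to any order in $1/\lambda$ \cite{FT}. So for every $k$, and for $|\Im\lambda|\le1$,
\[
M=\Gamma\,e^{\pi p_k(\lambda)e_1}\,\Gamma^{-1}+O(|\lambda|^{-k})\;,
\]
where $\Gamma=1+O(1/\lambda)$ and $p_k=\lambda+O(1/\lambda)$ is a real Laurent polynomial. The constants depend on bounds for finitely many derivatives of $\kappa$.

By (b), the two eigenvalues near $n$ satisfy $\sin^2\pi p_k=O(n^{-k})$, so their imaginary parts are $O(n^{-k/2})$. Therefore the sum over the eigenvalues in the upper half-plane, with multiplicity,
\begin{equation}
\beta=\sum_{\Im\lambda>0}\Im\lambda\;,\label{beta}
\end{equation}
converges locally uniformly and is continuous on ovals. Also by (b), a point $\ell_n$ that minimizes $|Q(0,\lambda)|$ on $[n-\frac14,n+\frac14]$ satisfies
\begin{equation}
\ell_n=n+O(1/n)\;,\qquad Q(0,\ell_n)=O(n^{-k})\quad\hbox{for every }k\;.\label{elln}
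\end{equation}

Now let $\lambda=i\nu$ with $\nu>0$. The linear system is then conjugate to a real one, and twice the polar angle of a solution obeys
\begin{equation}
\alpha_s=\kappa-\nu\sin\alpha\;.\label{bike}
\end{equation}
This is the equation of a bicycle of length $1/\nu$ whose front wheel follows the oval \cite{LT}. We need to know that its monodromy changes type only once, as was conjectured in \cite{BHT}, so we include a proof.

Let $d(\alpha_0,\nu)=\alpha(2\pi)-\alpha_0$, where $\alpha(0)=\alpha_0$. Regard ${\ve r}$ as complex, with ${\ve r}_s=e^{i\vartheta}$ and ${\ve r}(0)={\ve r}(2\pi)=0$. The support function with respect to this origin is $h=\Im(\bar{\ve r}{\ve r}_s)\ge0$. With $W=\exp(\nu\int_0^s\cos\alpha)$ and $Z=We^{i(\vartheta-\alpha)}$, equation (\ref{bike}) gives $Z_s=\nu W{\ve r}_s$. Integrating by parts,
\[
W(2\pi)\,\partial_\nu d=-\int_0^{2\pi}W\sin\alpha\,ds=-\Im\int_0^{2\pi}\bar Z\,{\ve r}_s\,ds=-\nu\int_0^{2\pi}Wh\,ds<0\;.
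\]
So $d$ decreases strictly in $\nu$ from the value $2\pi$. Since $\kappa>0$, the angle $\alpha$ cannot cross a multiple of $\pi$ downwards, whence $d>-\pi$ and $d(0,\nu)>0$. For $\nu>\max\kappa$ we have $d(\pi/2,\nu)<0$. Hence $\min_{\alpha_0}d$ vanishes at exactly one value $\nu=\mu$, which depends continuously on the oval.

If $\Delta(i\nu)^2=1$, then $M$ fixes a real direction, at which $d=0$ because $-\pi<d<2\pi$. As $d\not\equiv0$, the matrix $M$ is parabolic. Then $d$ has a single zero on the circle and $\min d=0$. Conversely, if $\min d=0$, then $M$ has a neutral fixed direction and $\Delta^2=1$. We have shown

\begin{lemma}\label{l1}
An oval has exactly one eigenvalue $i\mu$ on the positive imaginary axis. The quantities $\mu$ and $\beta$ are determined by the conserved function $\Delta$ and are continuous on ovals.
\end{lemma}

\section{Finite-Gap Ovals:}

Call a closed curve with $\oint\kappa\,ds=2\pi$ \emph{nondegenerate} if its nonreal eigenvalues are simple, its nonzero real eigenvalues are double, and $\lambda=0$ is quadruple. Among such closed curves this condition is open in $L^2$. Indeed, by (a) and the symmetry, a pair of eigenvalues near a real point is either a real double one or two conjugate simple ones. A nondegenerate oval with finitely many nonreal eigenvalues will be called \emph{regular}.

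Take a regular oval and put $z=\lambda^2$. Let $R(z)$ be the monic polynomial whose roots are the squares of the nonreal eigenvalues. Its roots are simple, and $-\mu^2$ is the only real one. We have $1-\Delta^2=R\phi^2$, where $\phi(z)$ is a real entire function whose zeros are simple and nonnegative. By (\ref{lax}) and (\ref{origin}), $X=Q/\phi$ is entire and $X\cdot X=R$. On the circles $|\lambda|=n+\frac12$, (a) gives $X=\pm R^{1/2}(e_1+o(1))$, so $X$ is a polynomial. By parity, and after choosing the sign of $\phi$,
\begin{equation}
X=\bigl(\lambda a(z),\lambda b(z),c(z)\bigr)\;,\qquad z(a^2+b^2)+c^2=R\;.\label{X}
\end{equation}
Here $a,b,c$ are real, $a$ is monic of some degree $g$, $\deg b<g$ and $\deg c\le g$. The equation $X_s=U\times X$ becomes
\begin{equation}
a_s=-\kappa b\;,\qquad b_s=\kappa a-c\;,\qquad c_s=zb\;,\label{ode}
\end{equation}
and the middle equation shows that $\kappa$ is the coefficient of $z^g$ in $c$. For $z\to-\infty$, (a) gives $\phi a=Q_1/\lambda>0$, so $\phi$ has sign $(-1)^g$ on $z<0$. Then (\ref{origin}) gives $(-1)^gc(0)>0$.

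Let ${\cal T}_R$ be the set of all triples $(a,b,c)$ with these degrees that satisfy (\ref{X}) and $(-1)^gc(0)>0$. The construction above applies at every time, so the mKdV solution gives a motion $X(s,t)$ on ${\cal T}_R$, whether or not the curve stays convex. The set ${\cal T}_R$ is compact, because $|X|^2=R(\lambda^2)$ for real $\lambda$.

The polynomials $za,zb,c$ have no common root, since $R$ has simple roots and $R(0)\ne0$. Thus any polynomial of degree at most $2g$ can be written as $za\,\dot a+zb\,\dot b+c\,\dot c$. Reducing $\dot b$ modulo $a$ and $\dot c$ modulo $za$, we arrange $\deg\dot a,\deg\dot b<g$ and $\deg\dot c\le g$. So the map $(a,b,c)\mapsto R$ is a submersion there, and ${\cal T}_R$ is a manifold of dimension $g$.

The extrema of $\kappa$ on ${\cal T}_R$ are found by a critical point argument like those of \cite{BT,Wright}. For real $\zeta$,
\begin{gather*}
\dot a=\frac{b(\zeta)c-c(\zeta)b}{z-\zeta}\;,\qquad\dot b=\frac{c(\zeta)a-a(\zeta)c}{z-\zeta}\;,\qquad
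\dot c=z\,\frac{a(\zeta)b-b(\zeta)a}{z-\zeta}
\end{gather*}
is a tangent vector to ${\cal T}_R$ with $\dot\kappa=-b(\zeta)$. Hence $b\equiv0$ at every critical point of $\kappa$. When $b\equiv0$, the polynomial $\lambda a+ic$ vanishes at one member of each conjugate pair of nonreal eigenvalues, and its zeros are symmetric under $\lambda\to-\bar\lambda$. If $\lambda_1,\dots,\lambda_g$ are the eigenvalues in the open first quadrant, this means
\[
\lambda a+ic=(\lambda+i\mu)\prod_{j=1}^g\bigl(\lambda^2+2i\epsilon_j\lambda\Im\lambda_j-|\lambda_j|^2\bigr)\;,\qquad\epsilon_j=\pm1\;.
\]
The sign in the first factor is dictated by that of $c(0)$. So there are exactly $2^g$ points with $b\equiv0$, and at these points $\kappa=\mu+2\sum\epsilon_j\Im\lambda_j$. Since $\beta=\mu+2\sum\Im\lambda_j$,
\begin{equation}
\min_{{\cal T}_R}\kappa=2\mu-\beta\;,\qquad\max_{{\cal T}_R}\kappa=\beta\;.\label{range}
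\end{equation}

To see whether the motion approaches these points, we linearize it. The case $g=0$ is the circle, so let $g\ge1$. Let $\Sigma$ be the curve $y^2=R(z)$, with $y\sim\lambda^{2g+1}$ at infinity. Put $f=a+ib$, with roots $z_j$, and let ${\cal A}(X)$ be the Abel image of the divisor $\sum_j(z_j,y_j)$, where $y_j=c(z_j)$. The pairs $(f,\,c\bmod f)$, with $f$ monic of degree $g$ and dividing $R-c^2$, form a smooth variety which the Abel map embeds in the Jacobian \cite[Ch.~IIIa]{Mumford}. Since $f$ determines $a$ and $b$, and then $c$, the map ${\cal A}$ is injective on ${\cal T}_R$.

Write $f=z^g+f_1z^{g-1}+\cdots$ and $R=z^{2g+1}+R_1z^{2g}+\cdots$. From (\ref{X}) and (\ref{ode}) we get $f_1-\frac12R_1=-\frac12\kappa^2+i\kappa_s$. Then (\ref{lax}) reads
\[
f_s=i\kappa f-ic\;,\qquad f_t=iV_3f-i\bigl(z+f_1-\tfrac12R_1\bigr)c\;.
\]
Evaluating at the roots and using Lagrange interpolation, we find for $0\le k<g$
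\[
\sum_j\frac{z_j^k\,\partial_sz_j}{y_j}=i\delta_{k,g-1}\;,\qquad
\sum_j\frac{z_j^k\,\partial_tz_j}{y_j}=i\delta_{k,g-2}-\frac i2R_1\delta_{k,g-1}\;.
\]
As usual, these formulas for the derivatives of ${\cal A}$ extend by continuity on the complexified variety to divisors with colliding points or branch points. They say that on a holomorphic differential $(\omega_1\lambda^{-2}+\omega_3\lambda^{-4}+\cdots)d\lambda$ the two velocities of ${\cal A}$ are $\frac i2\omega_1$ and $\frac i2\omega_3$.

Let $dp$ and $dq$ be the unique differentials on $\Sigma$ with real periods and a single pole, at infinity, where $p=\lambda+O(1/\lambda)$ and $q=\lambda^3+O(1/\lambda)$. By uniqueness,
\[
dp=\frac{P\,dz}{2y}\;,\qquad dq=\frac{3S\,dz}{2y}\;,
\]
with $P,S$ real and monic of degrees $g$ and $g+1$. Identify the Jacobian with $H^1(\Sigma,\mathbb R)/H^1(\Sigma,\mathbb Z)$ by Poincar\'e duality. With a suitable sign in this identification, Riemann's bilinear relations give
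\begin{equation}
{\cal A}(X(s,t))={\cal A}(X(0,0))+\frac1{4\pi}\bigl(s\,[dp]+t\,[dq]\bigr)\;.\label{linear}
\end{equation}
The dependence on $s$ holds for every solution of (\ref{ode}) on ${\cal T}_R$. In particular, such a solution is $2\pi$-periodic exactly when $\frac12[dp]$ is integral.

Both classes lie in the subspace $H\subset H^1(\Sigma,\mathbb R)$ fixed by $(z,y)\to(\bar z,\bar y)$. This subspace is rational, and it has dimension $g$ because the involution reverses the intersection form. Call the oval \emph{nonresonant} if no nonzero rational linear form on $H$ vanishes on both $[dp]$ and $[dq]$. Circles are counted as nonresonant.

For a nonresonant oval let ${\cal C}$ be the closure of $\{X(s,t):t\ge0\}$. By Kronecker's theorem, ${\cal A}({\cal C})$ is a translate of a $g$-dimensional subtorus. By invariance of domain, ${\cal C}$ is open in ${\cal T}_R$. The maximum of $\kappa$ on ${\cal C}$ is therefore attained at a point $X_*$ with $b\equiv0$. The zeros of the function $y-c$ are the divisors of $(a,b,c)$ and $(a,-b,c)$ together with the fixed point $(0,c(0))$. By Abel's theorem, $b\to-b$ then acts as ${\cal A}\to2{\cal A}(X_*)-{\cal A}$. This reflection has $2^g$ fixed points on ${\cal A}({\cal C})$, so ${\cal C}$ contains all the points with $b\equiv0$. With (\ref{range}) this gives

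\begin{lemma}\label{l2}
The mKdV solution starting at a regular oval satisfies (\ref{main}) for all $s$ and $t$. If the oval is nonresonant, the two bounds are the infimum and the supremum of $\kappa$ over $s$ and $t\ge0$.
\end{lemma}

\section{Approximation of Smooth Ovals:}

We first approximate a given oval by nondegenerate ones. After a small perturbation, $\rho_n\ne0$ for all $n\ge2$. The functions $1+\tau(\rho-1)$, $0\le\tau\le1$, define ovals, and their linear problem
\[
\Psi_\theta=\tfrac12\bigl(\lambda(1+\tau(\rho-1))e_1+e_3\bigr)\Psi
\]
is analytic in $\tau$. By compactness, (a) holds with one $N$ for all $\tau$. The nonzero eigenvalues in $|\lambda|<N+\frac12$ are then the roots of a monic polynomial whose discriminant is analytic in $\tau$.

At $\tau=0$ we have $\Delta=\cos\pi\sqrt{1+\lambda^2}$. These roots are $\pm i$ and the double points $\pm\sqrt{n^2-1}$, $2\le n\le N$. At a double point put $U_0=\lambda e_1+e_3$, a vector of length $n$. Then $\partial_\lambda Q$ is a nonzero multiple of $U_0$, while
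\[
M^{-1}\partial_\tau M=\frac\lambda2\int_0^{2\pi}(\rho-1)\,e^{-\theta U_0/2}e_1e^{\theta U_0/2}\,d\theta
\]
is orthogonal to $U_0$ and has length $\pi|\lambda\rho_n|/n\ne0$. So for small $\tau>0$ the vector $Q$ has no real zero nearby, and the double point splits. The discriminant is not identically zero, and the ovals are nondegenerate for some $\tau$ arbitrarily close to $1$.

Now let $\kappa_0$ be a nondegenerate oval. We close its high gaps by adjusting Fourier coefficients, as in \cite{KK}, and then control all derivatives. Let $\chi_1,\chi_2$ be the coordinates of ${\ve r}-\av{\ve r}$ for this oval. For large $N$ consider
\[
\kappa=\kappa_0+\eta+\gamma_1\chi_1+\gamma_2\chi_2\;,\qquad\lambda_n=\ell_n+\delta_n\quad(n>N)\;.
\]
The unknown is $x=(\eta,\delta,\gamma)\in L^2\times\ell^2\times\mathbb R^2$, where $\eta$ is real and has only Fourier modes $|n|>N$. We want a zero of
\[
F(x)=\Bigl(\bigl((-1)^nQ(0,\lambda_n)\bigr)_{n>N}\,,\ \int_0^{2\pi}e^{i\vartheta}ds\Bigr)\in\ell^2(\mathbb R^3)\times\mathbb C\;.
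\]
By (\ref{elln}), $\|F(0)\|=O(N^{-k})$ for every $k$. Take $\|x\|\le1$ and put $\varepsilon=N^{-1/2}+\|x\|$, so that $(\lambda_n-n)$ is $O(\varepsilon)$ in $\ell^2$. All constants below are independent of $N$.

At $\lambda=\lambda_n$ write $\Psi=e^{\lambda_nse_1/2}\Phi_n$ with $\Phi_n(0)=1$. Then $\Phi_n$ is unitary and $\Phi_n'=J_n'\Phi_n$, where
\[
J_n(s)=\frac12\int_0^s\kappa\,e^{-\lambda_ns'e_1}e_3\,ds'\;.
\]
The smooth part of $\kappa$ contributes $O(1/n)$ to $J_n$. For $\eta$ we use Bessel's inequality and $|e^{i\lambda_ns}-e^{ins}|\le2\pi|\lambda_n-n|$. Thus $(J_n(s))$ is $O(\varepsilon)$ in $\ell^2$, uniformly in $s$. From the identity $\Phi_n-1=J_n\Phi_n-\int_0^sJ_nJ_n'\Phi_n$ we conclude that $(\|\Phi_n-1\|_{L^2})$ is $O(\varepsilon)$ in $\ell^2$, and that $(-1)^nM(0,\lambda_n)=1+O(\varepsilon)$. The variation of the monodromy is
\[
M^{-1}\dot M=\frac12\int_0^{2\pi}\Phi_n^{-1}\bigl(\dot\delta_n\,e_1+\dot\kappa\,e^{-\lambda_nse_1}e_3\bigr)\Phi_n\,ds\;.
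\]
The variation of the last component of $F$ is $i\int e^{i\vartheta}\dot\vartheta\,ds$, and $\dot\eta$ contributes only $O(N^{-1/2})\|\dot\eta\|$ to $\dot\vartheta$. It follows that $F'(x)$ is within $O(\varepsilon)$, in operator norm, of
\[
F_0\dot x=\Bigl(\bigl(\pi\dot\delta_ne_1+\tfrac12\textstyle\int\dot\eta\,e^{-nse_1}e_3\,ds\bigr)_{n>N}\,,\ -i\int(\chi_1+i\chi_2)(\dot\gamma_1\chi_1+\dot\gamma_2\chi_2)\,ds\Bigr)\;.
\]
By Parseval's identity and the independence of $\chi_1,\chi_2$, the map $F_0$ has an inverse bounded uniformly in $N$. So $x-F_0^{-1}F(x)$ is a contraction of a fixed small ball when $N$ is large. Its fixed point gives a closed curve of total curvature $2\pi$ with
\begin{equation}
\|\kappa_N-\kappa_0\|_{L^2}=O(N^{-k})\quad\hbox{for every }k\;.\label{L2}
\end{equation}
This curve is nondegenerate, and all its nonreal eigenvalues lie in $|\lambda|<N+\frac12$. The derivation of (\ref{X}) and (\ref{ode}) used neither smoothness nor convexity. So $\kappa_N$ solves the polynomial system (\ref{ode}) with $g\le N$, and it is smooth.

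To bound its derivatives, let $B(\lambda)$ be the monic polynomial whose roots are the eigenvalues in the lower half-plane. On the real axis $|X|=|B|$. By the maximum principle, each component of $X$ is bounded by $|B(\lambda)|$ in the upper half-plane and by $|B(\bar\lambda)|$ in the lower one. On the circle $|\lambda|=N^2$ this gives
\[
|X_j|\le|\lambda|^{2g+1}\Bigl(1+\frac{N+1}{N^2}\Bigr)^{2N+1}\le C|\lambda|^{2g+1}\;.
\]
The coefficient of $\lambda^{2g+1-m}$ in $X$, to which we assign weight $m$, is therefore $O(N^{2m})$. The curvature has weight one, and by (\ref{ode}) each derivative raises the weight by one. Hence $|\partial_s^m\kappa_N|\le C_mN^{2m+2}$. Interpolating with (\ref{L2}), we get $\kappa_N\to\kappa_0$ in every Sobolev norm. In particular $\kappa_N>0$ for large $N$, and we have proved

\begin{lemma}\label{l3}
Regular ovals are dense among all ovals in the $C^\infty$ topology.
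\end{lemma}

\section{Isoperiodic Deformations and Nonresonance:}

For the KdV equation, the nondegeneracy of the frequencies is due to Krichever and to Bikbaev and Kuksin \cite{BK}. Here the branch points are complex and the curve must stay closed. We use the isoperiodic deformations of Grinevich and Schmidt \cite{GS}, which were applied to closed space curves in \cite{GS2,CI}. A regular oval with $g\le1$ is nonresonant, since $[dp]\ne0$ when $g\ge1$. So let $g\ge2$.

Consider any $2\pi$-periodic solution of (\ref{ode}) on ${\cal T}_R$. Its monodromy commutes with $X$, which never vanishes, so $Q=\phi X$ with $\phi(z)$ entire. The multiplier $\Delta+iy\phi$ is holomorphic and nonzero on the finite part of $\Sigma$. In a basis where $e_1={\rm diag}(i,-i)$, the corresponding eigenvector of $X$ is $(1,O(1/\lambda))$, periodic in $s$ and analytic at infinity. Inserting it into $\Psi_s=\frac12U\Psi$, we see that the logarithm of the multiplier is $i\pi\lambda+O(1/\lambda)$. Its periods are imaginary, and therefore
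\begin{equation}
\Delta+iy\phi=e^{i\pi p}\;,\qquad\frac{d\Delta}{dz}=-\frac\pi2\,\phi P\;.\label{mult}
\end{equation}
For a regular oval $d\Delta/dz$ is nonzero at the roots of $R$, and it has a simple zero at $z=0$, where $\phi=0$. So $P$ and $R$ are coprime and $P(0)\ne0$.

Let $w$ be a real polynomial with $\deg w\le g$ and $w(0)=0$, which may depend smoothly on $R$. Put $\xi=2w/P$ and move each root $E$ of $R$ by $dE/d\tau=-\xi(E)$. Dots and primes now denote $\partial_\tau$ and $\partial_z$. The operator $D=\partial_\tau-\xi\partial_z$ preserves regularity at the branch points, because $D\sqrt{z-E}=O(\sqrt{z-E})$. Hence $Dp=\dot p-w/y$ is regular everywhere. It has real periods and vanishes at infinity, so
\begin{equation}
Dp=0\;,\qquad\dot p=w/y\;.\label{whitham}
\end{equation}
Thus the class $[dp]$ and the values of $p$ over $z=0$ do not change.

Such a deformation lifts to regular ovals for small $\tau$. By the submersion property we can choose $X_\tau\in{\cal T}_{R_\tau}$ continuously and solve (\ref{ode}). The solution is $2\pi$-periodic by (\ref{linear}), and its curvature is $C^\infty$ close to the original one. By (\ref{mult}) we still have $\Delta=-1$ and $\phi=0$ at $z=0$. So $M=-1+O(\lambda^2)$, the total curvature stays $2\pi$, and the curve is closed. It is nondegenerate because that condition is open. Since $1-\Delta^2=R_\tau\phi^2$, it is regular with polynomial $R_\tau$.

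Fix a neighborhood of our oval. Among the regular ovals of genus $g$ in it, choose one for which $P$ has the most distinct roots. The multiplicities are then constant under small deformations. At a multiple root $\zeta$ we would have $p'=p''=0$ for all $\tau$, and hence $\dot p'=(w/y)'=0$. This cannot hold for both $w=z$ and $w=z^2$, as $\zeta\ne0$. So the roots of $P$ are simple.

Among the ovals with this property, choose one for which $P$ and $S$ have the fewest common roots. We claim that there are none. A common root $\zeta$ would persist under small deformations, by minimality. Take the deformation with
\[
\xi=\frac z{z-\zeta}+\frac z{z-\bar\zeta}\;.
\]
Then $Dq=\dot q-\xi q'$ has no finite poles, has real periods, and equals $-3\lambda+O(1/\lambda)$ at infinity. Hence $Dq=-3p$. In the coordinates $(p,\tau)$ the operator $D$ is $\partial_\tau$, so the rational function $G=dq/dp=3S/P$ satisfies $\partial_\tau G=-3$ at fixed $p$.

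The function $G$ is regular at $\zeta$, where $p$ has a simple critical point with value $p_*(\tau)$. Near this point
\[
G=G_0(p,\tau)+\sqrt{p-p_*(\tau)}\;G_1(p,\tau)\;,
\]
with $G_0,G_1$ holomorphic in $p$. Comparing the two branches, we see that $(p-p_*(\tau))G_1^2$ does not depend on $\tau$. It vanishes at every $p_*(\tau)$, and $\dot p_*=w(\zeta)/y(\zeta)\ne0$. So $G_1=0$. In other words, the nontrivial local involution $z\to\tilde z$ near $\zeta$ that preserves $p$ also preserves $G$.

Since $G$ is rational and nonconstant, $\tilde z$ is an algebraic function of $z$. Continue it along a path that ends in a ray to infinity. The relations $G(\tilde z)=G(z)$ and $dp(\tilde z)=\pm dp(z)$ persist. As $p$ is unbounded along the ray and bounded near finite points, $\tilde z\to\infty$. But $G$ has a simple pole at infinity and is injective near it. So $\tilde z\equiv z$, a contradiction. Thus $P$ and $S$ are coprime.

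At this oval consider the linear map
\[
w\longmapsto\partial_\tau[dq]\in H/\mathbb R[dp]\;,
\]
from a space of dimension $g$ to one of dimension $g-1$. If $w$ is in the kernel, then $\partial_\tau[dq]=k[dp]$ for some $k$, and $\dot q-kp$ is single valued. It is odd in $y$ and has at most simple poles, located at the branch points and at infinity. So it equals $Y(z)/y$ for a polynomial $Y$ of degree at most $g+1$. The regularity of $Dq$ at the branch points gives
\[
YP-3wS=rR\;,
\]
where $r$ is a constant that depends linearly on $w$. If $r=0$, then $P$ divides $w$. Since $\deg w\le g$ and $w(0)=0\ne P(0)$, this forces $w=0$. The kernel therefore has dimension at most one, and the map is onto.

Composing the deformations with $w=z,\dots,z^g$, we obtain nearby regular ovals for which $[dq]$ fills an open subset of $H/\mathbb R[dp]$. The resonant values lie in countably many hyperplanes. With Lemma \ref{l3} this gives

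\begin{lemma}\label{l4}
Nonresonant regular ovals are dense among all ovals in the $C^\infty$ topology.
\end{lemma}

\section{The Threshold:}

Any oval is a limit of regular ones. The mKdV solution at fixed $(s,t)$ and the quantities $\mu,\beta$ are continuous, so (\ref{main}) passes to the limit from Lemma \ref{l2}.

Let $\kappa_-$ and $\kappa_+$ be the infimum and the supremum of $\kappa$ over $s$ and $t\ge0$. As functions of the initial oval they are upper and lower semicontinuous, respectively. For each $n$, the conditions $\kappa_-<2\mu-\beta+1/n$ and $\kappa_+>\beta-1/n$ therefore define an open set. All these sets contain the dense set of Lemma \ref{l4}. Their intersection is a dense $G_\delta$ on which $\kappa_-=2\mu-\beta$ and $\kappa_+=\beta$.

If $\beta<2\mu$, then $\kappa_-$ has a positive lower bound on a neighborhood of the oval. Conversely, if $\kappa_-\ge1/C$ on a neighborhood, then $2\mu-\beta\ge1/C$ on a dense part of it, and so at the oval itself. Finally, in the region $\beta>2\mu$ the condition $\kappa_-<0$ is open and dense, and it implies blow-up. This proves our main result.

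\begin{theorem}\label{t2}
Consider the CQ equation on ovals of a fixed length, with the $C^\infty$ topology.
\begin{enumerate}
\item[(i)] The curve motion starting at any oval satisfies $2\mu-\beta\le\kappa\le\beta$ at all times. On a dense $G_\delta$ set of ovals these bounds are the infimum and the supremum over $t\ge0$.
\item[(ii)] If $\beta<2\mu$, the solution of (\ref{cq}) is smooth for all $t\in\mathbb R$, and
\[
\frac1\beta\le h+h_{\theta\theta}\le\frac1{2\mu-\beta}\;.
\]
\item[(iii)] An oval has $\beta<2\mu$ if and only if it has a neighborhood from which all solutions exist for all $t\ge0$ with a common bound on $h+h_{\theta\theta}$.
\item[(iv)] In the open region $\beta>2\mu$, the ovals that blow up in finite time contain an open dense set.
\end{enumerate}
\end{theorem}

Both regimes occur. The unit circle has $\beta=\mu=1$, so all ovals near it give global solutions. On the other side, Levi and Tabachnikov \cite{LT} proved that (\ref{bike}) has hyperbolic monodromy for a convex curve when $A>\pi/\nu^2$. As there is no fixed direction for $\nu<\mu$, this gives $\mu\le\sqrt{\pi/A}$. Since $\beta\ge\max\kappa$, every oval with
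\[
\max\kappa>2\sqrt{\pi/A}
\]
lies in the region $\beta>2\mu$. This includes every ellipse whose axes have ratio larger than $2^{2/3}$.

The bounds in (ii) hold along any family of ovals with the same $\Delta$. They therefore apply to smooth solutions of every higher flow of the CQ hierarchy, these being the higher mKdV flows written in the normal angle. When $\beta<2\mu$, none of them can destroy convexity. Both theorems also apply to the Casimir equation $\rho_t=\frac12(\rho^{-2})_{\theta\theta\theta}+\frac12(\rho^{-2})_\theta$ of Olver and Rosenau \cite{OR}, for positive periodic data with $\rho_{\pm1}=0$.

\section{Conclusion:}

We have found when the geometric equivalence between the CQ and mKdV equations holds for all times. The region $\beta<2\mu$ is exactly the set of data around which solutions are global and uniformly convex, and beyond it blow-up is generic. Every solution with ${\cal E}\ge5$ blows up within an explicit time. Our results do not decide each individual oval with $\beta\ge2\mu$ and ${\cal E}<5$, since a resonant orbit might avoid the phases at which the curvature vanishes. We also do not claim that the constant $5$ is the best possible.

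\end{document}
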